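# The second Malliavin derivative of the maximum of a random field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trevisan proved that the maximum of Brownian motion has a finite, singular measure as its second Malliavin derivative. We prove that the second derivative is a finite measure for the maximum of every continuous Gaussian field and of a large class of non-Gaussian fields, and we give an exact mass formula. For rough fields, the singular part is a pure jump measure of rank one. This covers fractional Brownian motion, multidimensional diffusions, rough differential equations and the nonlinear stochastic heat equation. For Brownian motion we compute the measure explicitly.

## 1. Introduction

### Previous results

First-order Malliavin differentiability of maxima goes back to Nualart and Vives; see [N, Prop. 2.1.10]. For the Brownian maximum $M$, Trevisan [T1] proved that $D^2M$ is a measure of finite total variation, carried by paths with at least two maximizers. His preprint [T2] gives "exactly two". The proof in [T1] uses independent increments and random walk identities, and it does not identify the total variation. I know of no extension to general Gaussian processes or to nonlinear equations.

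There are three related lines of work.

- Bogachev and Goldys [BG] studied second derivatives of convex functionals as measures. Section 3 uses positivity in the same spirit, but maxima of non-Gaussian fields are generally not convex.
- Integration by parts formulas for confined Brownian paths, with boundary terms built from conditioned paths, appear in [Z, IN]. They are relatives of Theorem 4.
- Karali, Stavrianidi, Tzirakis and Zoubouloglou [KSTZ] proved that the maximum of the nonlinear stochastic heat equation has a density. They note that it is unclear whether their tools give density estimates.

### Setting

Let $(\Omega,H,P)$ be an abstract Wiener space, and let $\hat h$ be the Wiener integral of $h\in H$. Fix an orthonormal basis $(e_j)$ with $\hat e_j\in\Omega^*$, and let $H_0$ be its linear span. Write $\nabla$ for the Malliavin derivative, $\nabla^*$ for its adjoint, $N=\nabla^*\nabla$, and $\partial_h^*g=\partial_hg-g\hat h$. Operators carry the Hilbert–Schmidt norm. Test functions $g$ are smooth cylindrical functions, bounded with bounded derivatives.

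As in [T1], $M\in\mathbb D^{1,2}$ has a *measure second derivative* if there is an $H\otimes H$-valued measure $D^2M$ of finite total variation such that
$$\int g\,d\langle D^2M,k\otimes h\rangle=-\mathbb E[\langle\nabla M,k\rangle\,\partial_h^*g]\qquad(h,k\in H).\tag{1}$$

We consider fields $(F_t)_{t\in T}$ of two types.

- **(G)** $T$ is a compact metric space, and $F_t=c_t+\hat k_t$ is a Gaussian field with continuous paths.
- **(S)** $T\subset\mathbb R^q$ is a compact box, $F_t\in\mathbb D^{2,p}$, and $\|F_t-F_s\|_{2,p}\le C|t-s|^\beta$ for some $p>2$ and $\beta>q/p$.

Call a field on a box *smooth* if, for some $\beta>0$ and all $n,p$,
$$\sup_t\|F_t\|_{n,p}<\infty,\qquad\|F_t-F_s\|_p\le C_p|t-s|^\beta .$$
Meyer's inequalities and the Landau–Kolmogorov inequality for semigroup generators give
$$\|G\|_{2,p}\le C_{n,p}\|G\|_p^{1-1/n}\|G\|_{2n,p}^{1/n}.\tag{2}$$
Hence smooth fields satisfy (S) for all large $p$.

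Put $M=\max_TF$, and let $\sigma$ be any Borel choice of a maximizer. Uniqueness is not assumed. In $\nabla F_\sigma$, $\nabla^2F_\sigma$ and $NF_\sigma$, we differentiate first and then set $t=\sigma$.

### New results

**Theorem 1 (existence and mass).** Let $F$ be of type (G) or (S). Then $\nabla M=\nabla F_\sigma$, and $M$ has a measure second derivative
$$D^2M=\nabla^2F_\sigma\,P+Q\,\nu .$$
Here $Q(\omega)$ is a positive operator of trace one, and $\nu$ is a finite positive measure satisfying
$$\int g\,d\nu=\mathbb E\big[g\,NF_\sigma-\langle\nabla g,\nabla M\rangle\big].\tag{3}$$
In particular, $\nu(\Omega)=\mathbb E[NF_\sigma]$. For every continuous centered Gaussian field, $|D^2M|(\Omega)\le\mathbb EM$.

To describe $\nu$ we use the versions of $F$ and $\nabla F$ from Lemma 6, which are continuous along almost every line.

For a unit vector $h\in H_0$, write $\omega=y+\lambda h$ with $\lambda=\hat h(\omega)$. Then $P=P_h(dy)\,\varphi(\lambda)\,d\lambda$, where $\varphi$ is the standard normal density. A set is *thin* if, for every $j$, it misses $P_{e_j}$-almost every line $y+\mathbb Re_j$. We will see that thin sets are $\nu$-null.

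Call $F$ *rough* if, for $\omega$ outside a thin set, there are no $s\in T$, $w\in H\setminus\{0\}$ and points $t(r)\to s$, indexed by all small $r>0$, such that
$$\nabla F_{t(r)}(\omega)=\nabla F_s(\omega)+rw+o(r)\qquad(r\downarrow0).\tag{4}$$

Let $A(\omega)=\{\nabla F_t(\omega):F_t(\omega)=M(\omega)\}$. Let $J$ be the set of $\omega$ for which the convex hull of $A(\omega)$ is a nondegenerate segment. On $J$, let $v$ be the difference of the endpoints of this segment; its sign will not matter.

**Theorem 2 (pure jump structure).** If $F$ is also rough, then $P(J)=0$, $\nu$ is concentrated on $J$, and $Q=v\otimes v/|v|^2$ holds $\nu$-a.e. For each $h=e_j$,
$$\int g\,\langle Qh,h\rangle\,d\nu=\int\sum_{\lambda:\ y+\lambda h\in J}\big(g\,|\langle v,h\rangle|\big)(y+\lambda h)\,\varphi(\lambda)\,P_h(dy).\tag{5}$$
Thus $\nabla^2F_\sigma P$ is the absolutely continuous part of $D^2M$, and the rest consists only of jumps. Moreover,
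$$|D^2M|(\Omega)=\mathbb E\|\nabla^2F_\sigma\|+\mathbb E[NF_\sigma].$$
For rough centered Gaussian fields, $|D^2M|(\Omega)=\mathbb EM$.

Some roughness is needed. If $F_t=\hat e_1\cos t+\hat e_2\sin t$ on $[0,2\pi]$, then $M=(\hat e_1^2+\hat e_2^2)^{1/2}$ and $\nu\ll P$.

**Theorem 3 (examples).** Theorems 1 and 2 apply to the following fields.

**(a)** Fields of type (G) with $|k_t-k_s|\asymp\operatorname{dist}(s,t)^\alpha$, for a metric on $T$ and some $\alpha\in(0,1)$.

**(b)** The process $F_t=f(Y_t)$, $t\in[0,1]$, where $Y_0$ is deterministic and $Y$ solves, in any finite dimension,
$$dY=V_0(Y)\,dt+\sum_{i=1}^mV_i(Y)\,dX^i.$$
Here $X$ is fractional Brownian motion with Hurst index $\alpha\in(1/4,1)$; the case $\alpha=1/2$ is a Stratonovich diffusion. We assume that $V_i\in C_b^\infty$, that $f$ is smooth with bounded derivatives of all positive orders, and that $\sum_{i\ge1}(V_if)^2>0$ everywhere.

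**(c)** The solution of $\partial_tu=\partial_x^2u+b(u)+\varsigma(u)\dot W$ on $[0,1]$, restricted to a compact box $T\subset(0,\infty)\times(0,1)$. Here $\dot W$ is space-time white noise, the initial condition is zero, the boundary conditions are Neumann, $b,\varsigma\in C_b^\infty$, and $\varsigma$ has no zeros.

In (b), and in (a) when $|k_t-k_s|=\operatorname{dist}(s,t)^\alpha$, $\nu$-almost every path has exactly two maximizers. Without the nonvanishing assumptions in (b) and (c), Theorem 1 still applies.

The equality case of (a) includes fractional Brownian motion of every Hurst index. It also includes the Brownian sheet, once the points on the coordinate hyperplanes are identified. In (c), I do not claim that there are exactly two maximizers.

For $0<s<t<1$, let $P_{s,t}$ be the law of the path starting at $0$ for which
$$(\omega_s-\omega_{s-r})_{r\le s},\qquad(\omega_s-\omega_{s+r})_{r\le t-s},\qquad(\omega_t-\omega_{t+r})_{r\le1-t}$$
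are independent and are, respectively, a Brownian meander, excursion and meander.

**Theorem 4 (Brownian motion).** For $M=\max_{[0,1]}W$, identifying $H$ with $L^2(0,1)$,
$$|D^2M|=\iint_{0<s<t<1}\frac{P_{s,t}\;ds\,dt}{\pi\sqrt{2\pi\,s(t-s)(1-t)}},\qquad|D^2M|(\Omega)=\sqrt{2/\pi}.$$
The measure $D^2M$ is obtained by inserting the factor $1_{[s,t]}\otimes1_{[s,t]}/(t-s)$ in the integral.

**Theorem 5 (densities).** Let $F$ be smooth, with $\sup_t\mathbb E|\nabla F_t|^{-p}<\infty$ for all $p$. For every nonempty compact $K\subset T$, the variable $\max_KF$ has a bounded density of bounded variation, with bounds independent of $K$. This applies to (c) when $\inf|\varsigma|>0$.

For the heat equation, this strengthens the conclusion of [KSTZ] under stronger assumptions: they need only Lipschitz coefficients.

## 2. Good versions

Let $\pi_n$ be the projection onto $\operatorname{span}(e_1,\dots,e_n)$, and put
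$$N_n=\nabla^*\pi_n\nabla=\sum_{j\le n}(\hat e_j\partial_{e_j}-\partial_{e_j}^2).$$
In case (G), fix any $p>2$.

**Lemma 6.** Let $F$ be of type (G) or (S).

1. The field $(F,\nabla F,\nabla^2F,NF)$ has a version that is continuous in $t$, with supremum norm in $L^p$. Also $\mathbb E\sup_t|N_nF_t-NF_t|\to0$.
2. There is a Borel choice of this version with the following properties.
   - For each subspace $V\subset H_0$ of dimension at most two, on almost every translate of $V$, the map $(F,\nabla F)$ is continuous into $C(T;\mathbb R\times H)$. On that translate every $F_t$ is $C^1$, with differential $\langle\nabla F_t,\cdot\rangle$.
   - On almost every line in a given direction $h\in H_0$, the function $\sup_t\|\nabla^2F_t\|$ is locally integrable, and $\nabla F$ is an indefinite integral of $(\nabla^2F)h$ in $C(T;H)$.

*Proof.* (1) In case (G), path continuity implies that $c_t$ and $k_t$ are continuous. We have $\nabla F_t=k_t$, $\nabla^2F_t=0$, $NF_t=\hat k_t$ and $N_nF=\mathbb E[NF\mid\hat e_1,\dots,\hat e_n]$. Apply Fernique's theorem and martingale convergence in $C(T)$.

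In case (S), use the continuity of $\nabla^*:\mathbb D^{1,p}(H)\to L^p$. It gives $N_nF_t\to NF_t$ in $L^p$, and $\|N_n(F_t-F_s)\|_p\le C|t-s|^\beta$ uniformly in $n$. Kolmogorov's theorem then provides the continuous versions, and a uniform $L^p$ bound on a Hölder norm of $N_nF$. Uniform convergence follows by using finite nets in $T$.

(2) Let $F^n$ be obtained by conditioning $F$ on $\hat e_1,\dots,\hat e_n$ and applying the Ornstein–Uhlenbeck semigroup at time $1/n$. It is a smooth $C(T)$-valued function of these $n$ coordinates. Its first two derivatives are obtained by applying the same operations to $e^{-1/n}\pi_n\nabla F$ and $e^{-2/n}\pi_n\nabla^2F\pi_n$.

These projections converge to the identity uniformly on compact sets. Hence $(F^n,\nabla F^n,\nabla^2F^n)$ converges to $(F,\nabla F,\nabla^2F)$ in $L^p$, for the supremum norm on $T$. Pass to a subsequence with summable errors. Redefine $(F,\nabla F)$ as its limit where the limit exists, and as zero elsewhere.

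By Fubini's theorem, the subsequence $(F^n,\nabla F^n)$ is Cauchy in $W^{1,p}_{\rm loc}$ on almost every translate of $V$. Since $p>2$, Morrey's inequality gives locally uniform convergence there. Now pass to the limit in the fundamental theorem of calculus. ∎

We always use these versions. Fubini's theorem gives the following principle.

> **(P)** If two Borel maps into a separable Banach space agree almost surely, and both are continuous on almost every line in each direction $e_j$, then they agree outside a thin set.

## 3. Proof of Theorem 1

By Lemma 6 and the finite-maximum approximation in [N, Prop. 2.1.10], $M\in\mathbb D^{1,2}$. Put $B=\nabla^2F_\sigma$.

**Positivity on lines.** Fix a unit vector $h\in H_0$ and a typical $y$. Let $f_t(\lambda)=F_t(y+\lambda h)$ and $\bar f=\max_tf_t$. Choose $\psi$ with $\psi''=\sup_t\|\nabla^2F_t(y+\lambda h)\|$. Every $f_t+\psi$ is convex, so $\bar f+\psi$ is convex. Thus $\bar f''$ is a Radon measure with nonnegative singular part.

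At almost every $\lambda$, $\bar f$ has a second-order Taylor expansion whose second derivative is the density $\bar f''_{\rm ac}(\lambda)$. At Lebesgue points of the $C(T)$-valued function $f''$, all the $f_t$ have second-order expansions too. If $t$ is a maximizer at such a point, then $\bar f-f_t\ge0$ vanishes there. Hence
$$\bar f'(\lambda)=f_t'(\lambda),\qquad\bar f''_{\rm ac}(\lambda)\ge f_t''(\lambda).$$
The first relation, applied to all $h=e_j$, shows that $A=\{\nabla M\}$ almost surely. The second shows that
$$\rho_y^h:=\bar f''-\langle B(y+\lambda h)h,h\rangle\,d\lambda\ \ge0 .$$

Define a positive measure on $\Omega$ by $\mu_h=P_h(dy)\,\varphi(\lambda)\,\rho_y^h(d\lambda)$, and set
$$\Lambda_{k,h}(g)=-\mathbb E[\langle\nabla M,k\rangle\partial_h^*g]-\mathbb E[g\langle Bh,k\rangle].$$
Let $\chi\ge0$ be a smooth cutoff equal to one near zero. Integration by parts on lines shows that $\mu_h$ and $\Lambda_{h,h}$ agree on $g\,\chi(\hat h/R)$. Let $R\to\infty$. Fatou's lemma with $g=1$ shows that $\mu_h$ is finite. Dominated convergence then gives
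$$\int g\,d\mu_h=\Lambda_{h,h}(g).$$

**The trace.** Summing this identity over $h=e_1,\dots,e_n$ gives
$$\sum_{j\le n}\int g\,d\mu_{e_j}=\mathbb E\big[g\,N_nF_\sigma-\langle\pi_n\nabla g,\nabla M\rangle\big].$$
By Lemma 6(1), the measure $\nu:=\sum_j\mu_{e_j}$ is finite and satisfies (3). By construction, thin sets are $\nu$-null.

**Off-diagonal entries.** The form $\Lambda_{k,h}$ is bilinear in $(k,h)$. It is symmetric, because its first term equals $\mathbb E[M\partial_k^*\partial_h^*g]$ and $\partial_k^*,\partial_h^*$ commute. By polarization it is represented, for $h,k\in H_0$, by finite signed measures $\mu_{k,h}$, with $\mu_{h,h}\ge0$.

Positivity for $e_i\pm e_j$ gives $2|\mu_{e_i,e_j}|\le\mu_{e_i}+\mu_{e_j}$. We may therefore put $Q_{ij}=d\mu_{e_i,e_j}/d\nu$. Testing on finitely supported rational vectors shows that, $\nu$-a.e., this matrix is positive semidefinite. Its trace is one, so $\sum Q_{ij}^2\le\sum Q_{ii}Q_{jj}=1$.

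Thus $BP+Q\nu$ has finite total variation. It satisfies (1) for $h,k\in H_0$, and by density for all $h,k\in H$. In the centered Gaussian case, $B=0$ and $NF_\sigma=M$. ∎

## 4. Proof of Theorem 2

We already know that $P(J)=0$. Fix $h=e_j$, and write $\rho=\rho_y^h$.

**Step 1: the full gradient on a line.** Put $w=Qh/\langle Qh,h\rangle$ where the denominator is positive, and $w=h$ elsewhere. Then $\langle w,h\rangle=1$. Since $Q\ge0$, the vector $Qh$ vanishes wherever $\langle Qh,h\rangle$ does. Hence $(Qh)\nu=w\mu_h$, and $w$ is $\mu_h$-integrable.

Test (1) with $k=e_i$ and $g=g_1(y)\chi(\lambda)/\varphi(\lambda)$, where $\chi$ runs through a countable dense family in $C_c^\infty(\mathbb R)$. It follows that, for almost every $y$, the function $\lambda\mapsto\nabla F_\sigma(y+\lambda h)$ agrees almost everywhere with a right-continuous function $U$ satisfying
$$U(b)-U(a)=\int_a^bBh\,d\lambda+\int_{(a,b]}w\,d\rho.\tag{6}$$
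By Lemma 6(2) and compactness of $T$, both $U(\lambda)$ and $U(\lambda-)$ belong to $A(y+\lambda h)$ for every $\lambda$.

**Step 2: $\rho$ is purely atomic.** Take a line on which (4) never occurs. Write $G_t(\lambda)=\nabla F_t(y+\lambda h)$. The Borel set $\{(\lambda,t):G_t(\lambda)=U(\lambda)\}$ has nonempty compact sections, so it has a Borel selection $\tau(\lambda)$. We may take $\tau(\lambda)=\sigma(y+\lambda h)$ for Lebesgue-almost every $\lambda$. Set
$$\eta=\rho+d\lambda,\qquad\theta=\frac{d\lambda}{d\eta},\qquad\zeta=(1-\theta)w,\qquad\Gamma_t(\lambda)=\theta(\lambda)\,\nabla^2F_t(y+\lambda h)h .$$

Suppose that $\rho$ has a nonzero nonatomic part. We have $\theta<1$, and hence $\zeta\ne0$, $\rho$-a.e. By Lusin's theorem there is a compact set $L$ such that $\eta(L)>0$, $L$ contains no atom of $\eta$, $\tau|_L$ is continuous, and $\zeta\ne0$ on $L$.

Choose $a\in L$ that is a right Lebesgue point, with respect to $\eta$, of $1_L$, of $\zeta$, and of the $C(T;H)$-valued function $\Gamma$. Almost every point of $L$ qualifies, by the usual differentiation theorem and a change of variables by the distribution function of $\eta$.

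Put $\ell(b)=\eta((a,b])$. By (6) and Lemma 6(2), as $b\downarrow a$ within $L$,
$$\begin{aligned}G_{\tau(b)}(a)-G_{\tau(a)}(a)&=\int_{(a,b]}\big[\zeta(\lambda)+\Gamma_{\tau(\lambda)}(\lambda)-\Gamma_{\tau(b)}(\lambda)\big]\,\eta(d\lambda)\\&=\ell(b)\zeta(a)+o(\ell(b)).\end{aligned}\tag{7}$$
For the second equality, replace $\zeta(\lambda)$ and $\Gamma(\lambda)$ by $\zeta(a)$ and $\Gamma(a)$. Then discard the points $\lambda\notin L$ in the $\Gamma$ terms. Each operation costs $o(\ell(b))$. The remaining difference $\Gamma_{\tau(\lambda)}(a)-\Gamma_{\tau(b)}(a)$ tends to zero uniformly, by continuity of $\tau|_L$.

The function $\ell$ is strictly increasing, and it is continuous at points of $L$. For small $r>0$, let $b(r)$ be the first point of $L\cap[a,\infty)$ with $\ell\ge r$. Let $b^-(r)$ be the last point of this set with $\ell\le r$. Then $b(r)\downarrow a$, and no point of $L$ lies strictly between $b^-(r)$ and $b(r)$. Therefore
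$$0\le\ell(b(r))-r\le\eta\big((a,b(r)]\setminus L\big)=o\big(\ell(b(r))\big).$$
So (7) gives (4) at $\omega=y+ah$, with $t(r)=\tau(b(r))$ and direction $\zeta(a)\neq0$. This is a contradiction.

**Step 3: almost every line avoids triangles.** For $i\ne j$, let $\pi$ be the projection onto $V=\operatorname{span}(e_i,e_j)$. Consider a typical translate of $V$, and a point $z$ of it at which $\pi A$ is not contained in a line.

Choose three maximizers whose projected gradients span a triangle, and a rational point $\xi\in V$ in its interior. Differentiability of these three functions gives, for some $c>0$,
$$M(z+z')-M(z)-\langle\xi,z'\rangle\ge c|z'|-o(|z'|)\qquad(z'\in V).$$
Thus $z$ is a strict local minimum of $M-\langle\xi,\cdot\rangle$ on this plane. A function on a plane has at most countably many strict local minima, so there are at most countably many such $z$.

By Fubini's theorem, almost every line in direction $h$ avoids these points, for all $i$. (The set of lines meeting a Borel set is analytic, hence measurable.)

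At any point of such a line, if $A$ has positive width in direction $h$, then $A$ is collinear. Indeed, otherwise $\operatorname{span}(A-A)$ contains a vector not orthogonal to $h$ and a nonzero vector orthogonal to $h$. Their projections are linearly independent for some $i$.

**Step 4: the atoms.** Every maximizer $t$ satisfies $\bar f'(\lambda-)\le f_t'(\lambda)\le\bar f'(\lambda+)$. Both bounds are attained, since $\bar f'(\lambda\pm)=\langle U(\lambda\pm),h\rangle$. Hence $\rho(\{\lambda\})$ is the width of $A(y+\lambda h)$ in direction $h$.

By Step 3, every atom lies in $J$, and a point of $J$ has mass $|\langle v,h\rangle|$. Together with Step 2, this proves (5). At an atom we also have
$$w\,\rho(\{\lambda\})=U(\lambda)-U(\lambda-)\in\mathbb Rv.$$

Since $j$ was arbitrary, $\nu$ is concentrated on $J$, and $Qe_j\in\mathbb Rv$ for all $j$, $\nu$-a.e. A positive operator of trace one with range in $\mathbb Rv$ equals $v\otimes v/|v|^2$. Finally, $\|Q\|=1$ and $\nu\perp P$ give the total variation formula. ∎

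## 5. Proof of Theorem 3

### 5.1 Gaussian fields

Suppose (4) holds in case (a), and set $t(0)=s$. Apply the triangle inequality for the metric on $T$ along the points $t(ir/n)$, $0\le i\le n$. Divide by $r^{1/\alpha}$ and let $r\downarrow0$. This gives
$$|w|^{1/\alpha}\le Cn(|w|/n)^{1/\alpha},$$
which fails for large $n$.

If $|k_t-k_s|=\operatorname{dist}(s,t)^\alpha$, then $k$ is injective and the triangle inequality between three distinct $k_t$ is strict. No three of them are collinear, so $\nu$-almost every path has exactly two maximizers.

### 5.2 A criterion for nonlinear fields

Let $X^i_t=\hat k_t^i$, $1\le i\le m$, be independent copies of a centered Gaussian field on a box $T$. Write $k=k^1$ and $d(s,t)=|k_t-k_s|$. Assume, for some $\alpha_l\in(0,1)$ and $\varepsilon\in(0,1]$, that
$$d(s,t)\asymp\sum_l|t_l-s_l|^{\alpha_l},\tag{8}$$
$$|\langle k_t-k_s,k_{t'}-k_s\rangle|\le C\,d(s,t)^{1+\varepsilon}d(s,t')^{1-\varepsilon}.\tag{9}$$
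By Cauchy–Schwarz, (9) needs checking only when $d(s,t)\le d(s,t')$, and it persists when $\varepsilon$ decreases.

**Lemma 7.** Outside a thin set, every $s\in T$ satisfies
$$\liminf_{\delta\downarrow0}\ \delta^{-1}\sup_{d(s,t)\le\delta}|X_t-X_s|<\infty .$$

*Proof.* Put
$$O_j(s)=2^j\sup_{d(s,t)\le2^{-j}}|X_t-X_s|,\qquad S_n(s)=\sum_{j=1}^nO_j(s).$$
By (8) and Dudley's entropy bound, $\mathbb ES_n(s)\le Cn$.

The variable $S_n(s)$ is the supremum of the centered Gaussian variables $\sum_j2^j\theta_j\cdot(X_{t_j}-X_s)$, over $|\theta_j|\le1$ and $d(s,t_j)\le2^{-j}$. By (9), their variances are at most
$$C\sum_{j,l\le n}2^{-\varepsilon|j-l|}\le C'n.$$
Gaussian concentration gives $P(S_n(s)>(C+a)n)\le e^{-a^2n/(2C')}$.

By (8), $T$ has a $2^{-n-1}$-net for $d$ with at most $e^{C''n}$ points. Take $a$ large and apply Borel–Cantelli. Almost surely, $S_n=O(n)$ uniformly on these nets.

If $s_n$ is a net point nearest to $s$, then $O_{j+1}(s)\le4O_j(s_n)$ for $j\le n$. So the averages of the $O_j(s)$ are bounded, and $\liminf_jO_j(s)<\infty$ for every $s$.

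Finally, on almost every line in direction $h=e_j$, moving by $\lambda h$ changes $X^i_t-X^i_s$ by $\lambda\langle k^i_t-k^i_s,h\rangle$. This is at most $|\lambda|\,d(s,t)$ in absolute value. The conclusion therefore holds on the whole line once it holds at one point. ∎

The next hypothesis is a moment version of Gubinelli's notion of a controlled path [Gu].

**Proposition 8.** Let $F,\Sigma^1,\dots,\Sigma^m$ be smooth fields. Suppose that, outside a thin set, $\Sigma_s\ne0$ for every $s$. Suppose also that
$$R_{s,t}=F_t-F_s-\sum_i\Sigma_s^i(X_t^i-X_s^i)$$
satisfies $\|R_{s,t}\|_p\le C_p\,d(s,t)^{1+\varepsilon}$ for all $p$. Then $F$ is rough.

*Proof.* The field $R$ is smooth on $T\times T$. By (2), $\|R_{s,t}\|_{2,p}\le C_p\,d(s,t)^{1+\varepsilon/2}$. Put $\tilde R=R/d$ off the diagonal, and $\tilde R=0$ on it.

We first check that $\tilde R$ is of type (S). The function $d$, and the field $R$ in $\mathbb D^{2,p}$, are $\beta$-Hölder for some $\beta>0$ independent of $p$. Let $z,z'\in T\times T$ and $\delta=|z-z'|^{\beta/2}$. If $d(z),d(z')\le\delta$, then both $\tilde R_z$ and $\tilde R_{z'}$ have norm at most $C\delta^{\varepsilon/2}$. Otherwise, say $d(z)>\delta$. Then
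$$\tilde R_z-\tilde R_{z'}=\frac{R_z-R_{z'}+(d(z')-d(z))\tilde R_{z'}}{d(z)}$$
has norm at most $C\delta$. This proves (S) for large $p$.

By Lemma 6 and (P), outside a thin set $\nabla\tilde R$ is continuous and vanishes on the diagonal. Apply (P) also to the differentiated definition of $R$. We obtain, outside a thin set, for every $s$ and as $t\to s$,
$$\nabla F_t-\nabla F_s=\sum_i\Sigma_s^i(k_t^i-k_s^i)+\sum_i(X_t^i-X_s^i)\nabla\Sigma_s^i+o(d(s,t)).\tag{10}$$

The unit vectors $(k_t^i-k_s^i)/d(s,t)$ tend weakly to zero as $t\to s$. Indeed, they lie in the span of the vectors $k^i_{t'}-k^i_s$, and by (9) their inner product with each of these tends to zero. So the first sum in (10), divided by $d(s,t)$, tends weakly to zero. By independence, its norm is the constant $|\Sigma_s|>0$.

Now suppose (4) holds. Project (10) onto the orthogonal complement of $w,\nabla\Sigma_s^1,\dots,\nabla\Sigma_s^m$. Since only finitely many directions are removed, we get
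$$(|\Sigma_s|+o(1))\,d(s,t(r))=o(r).$$
Thus $d(s,t(r))=o(r)$. Returning to (10) and using $w\neq0$, we find $|X_{t(r)}-X_s|\ge cr$ for some $c>0$ and all small $r$.

Taking $r=a\delta$ shows that the lower limit in Lemma 7 is at least $ca$, for every $a>0$. This contradicts that lemma. ∎

### 5.3 Differential equations

For fractional Brownian motion, (8) is immediate. If $a=|t-s|\le b=|t'-s|$, the covariance in (9) is at most $C(a^{2\alpha}+ab^{2\alpha-1})$ in absolute value. This proves (9).

We use two standard facts.

- All norms $\|Y_t\|_{n,p}$ are bounded on $[0,1]$; see [I] and [BNOT, §4].
- The rough path Euler estimate [FV, Ch. 10] and the moment bounds for the Gaussian lift [FV, Ch. 15] give, for some $\gamma>\alpha$ and all $p$,
$$\Big\|Y_t-Y_s-\sum_iV_i(Y_s)(X_t^i-X_s^i)\Big\|_p\le C_p|t-s|^\gamma .$$

Hence $Y$, $F=f(Y)$ and $\Sigma^i=(V_if)(Y)$ are smooth. Taylor's formula gives the remainder bound in Proposition 8, and (P) gives the nonvanishing condition. So $F$ is rough.

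To count maximizers, let $\Phi$ be the Jacobian of the flow. For a smooth path $h$ vanishing near zero,
$$\langle\nabla F_t,h\rangle=\sum_i\int_0^tdf(Y_t)\,\Phi_t\Phi_r^{-1}V_i(Y_r)\,\dot h_r^i\,dr;$$
see [FV, Chs. 11, 20]. The right side is continuous along almost every Cameron–Martin line, by continuity of rough path translation and of the solution map. By (P), the formula holds outside a thin set, for all $t$ and for all $h$ in any fixed countable family. Choose the family so that the derivatives $\dot h$ include a nonnegative bump in each coordinate and each rational subinterval of $(0,1)$.

The coefficient of $\dot h^i_r$ is continuous in $r$, and equals $(V_if)(Y_t)$ at $r=t$. For any $t_1,t_2<t$, a bump just before $t$ therefore gives
$$\langle\nabla F_{t_1},h\rangle=\langle\nabla F_{t_2},h\rangle=0\ne\langle\nabla F_t,h\rangle .$$
So $t\mapsto\nabla F_t$ is injective, and no three of its values are collinear. By Theorem 2, $\nu$-almost every path has exactly two maximizers.

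### 5.4 The heat equation

Let $G$ be the Neumann heat kernel. For $z=(t,x)$, put $k_z(r,y)=G_{t-r}(x,y)1_{r<t}$ and $X_z=\hat k_z$. For $z'=(t',x')$, write $\delta=|t-t'|^{1/2}+|x-x'|$.

We use the following known estimates.

- On $T$, $d(z,z')^2\asymp\delta$ [DKN1]. This is (8).
- On bounded time intervals, $\|u(z)-u(z')\|_p\le C_p\delta^{1/2}$, and all norms $\|u(z)\|_{n,p}$ are bounded [DKN2, §§2, 4]. Thus $u$ and $\varsigma(u)$ are smooth.

The covariance of $X$ is
$$\langle k_z,k_{z''}\rangle=\tfrac12\int_{|t-t''|}^{t+t''}G_r(x,x'')\,dr.$$
On bounded time intervals, the method of images gives $G_r\le Cr^{-1/2}$ and $\int|\partial_xG_r(x,x'')|\,dr\le C$. Hence replacing $z$ by $z'$ changes the covariance by at most $C\delta$. This is (9) with $\varepsilon=1$.

It remains to bound the remainder. We use the usual localization argument; compare [HL]. We may assume that $\delta$ is small. Put
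$$\kappa=k_{z'}-k_z,\qquad\mathcal B=\{(r,y):|r-t|<\delta,\ |y-x|<\delta^{1/4}\}.$$
For $r\le t-\delta$, the heat kernel derivative bounds give
$$\|\kappa(r,\cdot)\|_2\le C\big(\delta(t-r)^{-3/4}+\delta^2(t-r)^{-5/4}\big).$$
On the rest of $\mathcal B^c$, the kernels vanish or are exponentially small. Therefore $\|\kappa1_{\mathcal B^c}\|_2\le C\delta^{3/4}$. Since $\|\kappa\|_2\le C\delta^{1/2}$, Cauchy–Schwarz also gives $\|\kappa\|_1\le C\delta^{3/4}$.

Let $\xi=\varsigma(u(t-\delta,x))$. The mild equation gives
$$\begin{aligned}u(z')-u(z)-\xi(X_{z'}-X_z)={}&\int\kappa\,b(u)\,dr\,dy+\int_{\mathcal B}\kappa\,(\varsigma(u)-\xi)\,dW\\&+\int_{\mathcal B^c}\kappa\,\varsigma(u)\,dW-\xi\int_{\mathcal B^c}\kappa\,dW.\end{aligned}$$
On $\mathcal B$, the process $\varsigma(u)-\xi$ is adapted and has $L^p$ norm $O(\delta^{1/8})$. By Burkholder's inequality, the right side is $O(\delta^{5/8})$ in $L^p$. Replacing $\xi$ by $\varsigma(u(z))$ on the left costs $O(\delta^{3/4})$.

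Thus $\|R_{z,z'}\|_p\le C_p\,d(z,z')^{5/4}$, and Proposition 8 applies with $\Sigma=\varsigma(u)$. ∎

## 6. Proof of Theorem 4

By Theorems 2 and 3, $|D^2M|=\nu$. Also $v=\pm1_{[s,t]}$, where $s<t$ are the two maximizers. We identify $\nu$ by refining the discretization in [T1].

Let $n$ run through powers of two, and put $M_n=\max_{0\le k\le n}W_{k/n}$. The Brownian maximizer is almost surely unique, so $M_n\to M$ in $\mathbb D^{1,2}$. Let $g$ depend on finitely many dyadic times. By (3),
$$I_n(g):=\mathbb E[gM_n-\langle\nabla g,\nabla M_n\rangle]\longrightarrow\int g\,d\nu .$$

For large $n$, regard $g$ and $M_n$ as functions of the $n$ normalized increments $x$. Since $x\cdot\nabla M_n=M_n$, the number $I_n(g)$ is the integral of $g$ times the Gaussian density against the distributional Laplacian
$$\Delta M_n=\sum_{l<k}\sqrt{(k-l)/n}\ \,\mathcal H^{n-1}\big|_{\{W_{l/n}=W_{k/n}=M_n\}} .$$
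Gaussian surface measure on a hyperplane through zero is $(2\pi)^{-1/2}$ times the conditional law on that hyperplane.

Given $W_{l/n}=W_{k/n}$, the three pieces of the walk are independent: a reversed walk, a bridge and a walk. By Sparre Andersen's identities, as proved in [T1], they stay below $W_{l/n}$ with probabilities $a_l$, $1/(k-l)$ and $a_{n-k}$. Here $a_l=\binom{2l}l4^{-l}\sim(\pi l)^{-1/2}$. Therefore
$$I_n(g)=\sum_{0\le l<k\le n}\frac{a_l\,a_{n-k}}{\sqrt{2\pi n(k-l)}}\ P^n_{l,k}(g),\tag{11}$$
where $P^n_{l,k}$ is the law with all three pieces conditioned in this way.

Suppose $l/n\to s$ and $k/n\to t$, with $0<s<t<1$. The two conditioned walks converge to meanders, by Bolthausen's invariance principle [B]. By cyclic invariance, a bridge conditioned to be nonnegative has the law of the unconditioned bridge shifted cyclically to its minimum. This converges to the same shift of a Brownian bridge, which is an excursion by Vervaat's theorem [V]. Hence $P^n_{l,k}(g)\to P_{s,t}(g)$.

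Spread each weight in (11) uniformly over the square of side $1/n$ with lower left corner $(l/n,k/n)$. The resulting densities converge almost everywhere to
$$c(s,t)=\frac{1_{\{0<s<t<1\}}}{\pi\sqrt{2\pi\,s(t-s)(1-t)}}.$$
Their integrals are $I_n(1)=\mathbb EM_n\to\sqrt{2/\pi}$. This limit equals $\iint c$, because the Dirichlet integral is $\Gamma(1/2)^3/\Gamma(3/2)=2\pi$.

Scheffé's lemma now gives convergence of the densities in $L^1$. Consequently $\int g\,d\nu=\iint c(s,t)P_{s,t}(g)\,ds\,dt$. These test functions determine $\nu$. ∎

## 7. Proof of Theorem 5

We use a weighted form of the trace identity (3), through the standard log-sum-exp smoothing of a maximum.

The hypotheses, Kolmogorov's theorem and the inequality
$$\big||\nabla F_t|^{-1}-|\nabla F_s|^{-1}\big|\le\frac{|\nabla F_t-\nabla F_s|}{|\nabla F_t||\nabla F_s|}$$
show that $\sup_t|\nabla F_t|^{-1}$ has all moments. So do the suprema in Lemma 6.

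First let $K$ be finite. For $\beta>0$, put
$$G=\beta^{-1}\log\sum_{t\in K}e^{\beta F_t},\qquad p_t=e^{\beta(F_t-G)},\qquad\Theta=\max_{t\in K}|\nabla F_t|^{-2}.$$
Then $\nabla G=\sum p_t\nabla F_t$ and $|\nabla\Theta|\le2\Theta^{3/2}\sup_t\|\nabla^2F_t\|$. For Malliavin smooth $H$-valued variables $z_t$, the product rule gives
$$\nabla^*\sum_tp_tz_t=\sum_tp_t\nabla^*z_t-\frac\beta2\sum_{s,t}p_sp_t\langle\nabla F_t-\nabla F_s,z_t-z_s\rangle.\tag{12}$$

Set $\mathcal C=\frac\beta2\sum_{s,t}p_sp_t|\nabla F_t-\nabla F_s|^2$. Take $z_t=\nabla F_t$ in (12), multiply by $\Theta$, and take expectations:
$$\mathbb E[\Theta\mathcal C]=\mathbb E\Big[\Theta\sum_tp_tNF_t\Big]-\mathbb E\langle\nabla\Theta,\nabla G\rangle\le C.$$
Here and below, $C$ is independent of $K$ and $\beta$.

Next take $z_t=\nabla F_t/|\nabla F_t|^2$ and $Z=\sum p_tz_t$. We have
$$|z_t-z_s|=\frac{|\nabla F_t-\nabla F_s|}{|\nabla F_t||\nabla F_s|},\qquad|\nabla^*z_t|\le\Theta\big(|NF_t|+2\|\nabla^2F_t\|\big).$$
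The last term of (12) is therefore at most $\Theta\mathcal C$ in absolute value, so $\mathbb E|\nabla^*Z|\le C$. For $\phi\in C_c^\infty(\mathbb R)$ this yields
$$\big|\mathbb E[\phi'(G)\langle\nabla G,Z\rangle]\big|=\big|\mathbb E[\phi(G)\nabla^*Z]\big|\le C\|\phi\|_\infty .$$

Almost surely, all maximizers in $K$ have the same gradient, by locality of $\nabla$. Hence $\langle\nabla G,Z\rangle\to1$ as $\beta\to\infty$. This quantity is dominated by $\Theta^{1/2}\sup_t|\nabla F_t|$, so
$$|\mathbb E\,\phi'(\max\nolimits_KF)|\le C\|\phi\|_\infty.$$

Approximation by finite subsets extends this bound to compact $K$. The distributional derivative of the law of $\max_KF$ is thus a measure of total variation at most $C$. So the law has a density whose variation and supremum are at most $C$.

For the heat equation with $\inf|\varsigma|>0$, the required uniform negative moments are proved in [DKN2, §4]. ∎
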